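# The exact mixing threshold for local quantile and M-regression on random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Tang and Cheng (2014) proved asymptotic normality of local linear M-estimators in functional-coefficient models for mixing random fields on $\mathbb Z^N$. We find the exact mixing rate for this result. For an explicit exponent $\mu_*$, the limit law holds throughout the class with mixing rate $\varphi$ if and only if $\varphi(r)=o(r^{-\mu_*})$. The rate of convergence for independent data is attainable, by any estimator, if and only if $\varphi(r)=O(r^{-\mu_*})$. We also find the minimax rates below the threshold. For local linear quantile regression with bounded regressors and a $k$-dimensional smoothing variable, $\mu_*=N\min(2,1+2/k)$. The positive results allow arbitrary sampling regions and require identical marginals rather than stationarity.

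## 1. Setting and results

### 1.1 The model

Let $Z_i=(Y_i,X_i,U_i)\in\mathbb R\times\mathbb R^d\times\mathbb R^k$, $i\in\mathbb Z^N$, be identically distributed. We observe them on an arbitrary set $G_n$ of $n$ sites, and $n\to\infty$ along any sequence. Write $|\cdot|$ for the maximum norm.

Let $\rho$ be a convex loss, $\psi$ a selection of its subgradient, and $\varepsilon_i=Y_i-X_i^\top\beta(U_i)$. We estimate $\beta$ at an interior point. After an affine change of variable, this point is $0$ and our assumptions concern $\mathcal U=[-\frac12,\frac12]^k$.

Fix $q\in(2,\infty]$, $s>0$, $C_0\ge1$ and a function $\varphi\downarrow0$. Let $\alpha$ denote the strong mixing coefficient of two $\sigma$-fields.

* **(A1)** $\alpha\big(\sigma(Z_i),\sigma(Z_j:|j-i|\ge r)\big)\le\varphi(r)$ for all $i$ and all $r\ge1$.
* **(A2)** $U$ has a density $f$ with $C_0^{-1}\le f\le C_0$ on $\mathcal U$. Also $\mathbb P(|U_i|\le h,|U_j|\le h)\le C_0h^{2k}$ for $i\ne j$ and $h\le\frac12$.
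* **(A3)** $|\psi(v+z)-\psi(v)|\le C_0$ for all $v$ and $|z|\le1$. For some function $a$, on $\{U\in\mathcal U\}$,
$$|\mathbb E[\psi(\varepsilon+z)\mid X,U]-a(X,U)z|\le C_0z^2\qquad(|z|\le C_0^{-1}).$$
* **(A4)** For $u\in\mathcal U$, the conditional $L^q$ norm of $|X|(1+|\psi(\varepsilon)|)$ given $U=u$ is at most $C_0$, and $\Phi(u):=\mathbb E[a(X,U)XX^\top\mid U=u]\succeq C_0^{-1}\mathrm{Id}$.
* **(A5)** On $\mathcal U$, the derivatives of $\beta$ of order $\lceil s\rceil-1$ exist and are Hölder with exponent $s-\lceil s\rceil+1$ and constant $C_0$.
* **(A6)** $f$, $\Phi$ and $\Sigma(u):=\mathbb E[\psi(\varepsilon)^2XX^\top\mid U=u]$ are continuous at $0$.

Let $K\ge0$ be bounded and supported in $[-1,1]^k$, with $\int K>0$. Fix an integer $\ell\ge s-1$. Let $P(v)$ be the vector of monomials of degree at most $\ell$, with first entry $1$. Put $K_i=K(U_i/h)$ and $V_i=P(U_i/h)\otimes X_i$. The estimator $\hat\beta$ consists of the first $d$ coordinates of a minimiser $\hat\gamma$ of
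$$\sum_{i\in G_n}K_i\,\rho(Y_i-\gamma^\top V_i).$$
Define
$$\Gamma=\int KPP^\top,\qquad K^*(v)=(\Gamma^{-1}P(v))_1K(v),\qquad \beta_h=\int K^*(v)\beta(hv)\,dv .$$

### 1.2 Previous results

Lu, Tang and Cheng [1, Theorem 2.1] prove (2) below for $\ell=1$, $s=2$, stationary fields and rectangular regions. They build on Hallin, Lu and Tran [2] and Hallin, Lu and Yu [3]. Their mixing condition is
$$\alpha(\sigma(Z_S),\sigma(Z_{S'}))\le\min(\#S,\#S')\,\varphi(\operatorname{dist}(S,S')),\tag{1}$$
which implies (A1). The choice of norm in the distance does not affect any statement about rates. For $\varphi(r)=r^{-\mu}$, their Assumptions 5, 8 and 9 require
$$\mu>N\max\Big\{\frac{2(q+1)}{q-2},\ \frac{k+4}{2}\Big\}.$$
Smaller bandwidths require still faster mixing.

For kernel density estimation, El Machkouri [4], extending Bosq, Merlevède and Peligrad [5], removed the link between bandwidth and mixing rate. His condition is $\sum_r r^{2N-1}\varphi(r)<\infty$, that is, $\mu>2N$. The method was extended to least squares regression in [6, 7].

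For $N=1$, Johannes and Subba Rao [8] give upper bounds on the mean squared error under slow pairwise mixing. With bounded joint densities, their bound for density estimation reaches the independent-data rate when $\mu>2$.

I know of no earlier necessary condition for this problem, and no minimax lower bound depending on $\mu$.

### 1.3 New results

With $1/\infty=0$, define
$$\theta=1-\frac2q,\qquad T=\frac{s}{k(1-1/q)},\qquad t=\min(1,T),\qquad \boxed{\mu_*=N\,\frac{1+t}{1-2t/q}}.$$
A *check loss* is $\rho(z)=z(\tau-1\{z<0\})$ with $0<\tau<1$. The *squared loss* is $z^2/2$.

**Theorem 1.**

(a) Assume (A1)–(A6) and $\varphi(r)=o(r^{-\mu_*})$. If $nh^k\to\infty$ and $nh^{k+2s}=O(1)$, then for arbitrary regions $G_n$,
$$\sqrt{nh^k}\,(\hat\beta-\beta_h)\Rightarrow \mathcal N\Big(0,\ \frac{\int (K^*)^2}{f(0)}\,\Phi(0)^{-1}\Sigma(0)\Phi(0)^{-1}\Big).\tag{2}$$

(b) Suppose $\varphi(r)$ is not $o(r^{-\mu_*})$. Let $d=1$ and let $\rho$ be the squared loss or any check loss. There is a strictly stationary field with $\beta\equiv0$, satisfying (1) and (A1)–(A6) for some $C_0$, for which (2) fails on cubes with $h=n^{-1/(k+2s)}$. The pairs $(U_i,U_j)$, $i\neq j$, have uniformly bounded densities.

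Suppose $\ell=1$, $K$ is symmetric and $\beta\in C^2$. Then $K^*=K/\int K$ and, in the notation of [1], $\beta_h=\beta(0)+h^2\zeta(0)/(2\mu_0)+o(h^2)$. So (2) is exactly the conclusion of [1, Theorem 2.1]. The table compares the thresholds for $\mu/N$ when $s=2$.

| $(q,k)$ | $(\infty,1)$ | $(\infty,2)$ | $(\infty,3)$ | $(\infty,4)$ | $(3,1)$ | $(4,4)$ |
|---|---|---|---|---|---|---|
| [1] | $5/2$ | $3$ | $7/2$ | $4$ | $8$ | $5$ |
| exact | $2$ | $2$ | $5/3$ | $3/2$ | $6$ | $5/2$ |

For bounded scores and $k>s$, the threshold is strictly below the exponent $2N$ of [4]. It decreases to $N$ as $k$ grows, or as the estimator is increasingly undersmoothed ($s\downarrow0$).

One hypothesis differs in kind from [1]: (A4) bounds a conditional $q$-th moment of $X$, whereas [1] assumes an unconditional $2q$-th moment. For bounded $X$ this makes no difference. In general some change is necessary, since Section 7 gives a counterexample to the unconditional statement. All other hypotheses of Theorem 1(a), with $s=2$, follow from those of [1].

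For $0<\mu\le\mu_*$, let $y=T$ if $\mu\theta<N$, and $y=t$ otherwise. Put
$$\kappa=\theta y+(1-y)_+,\qquad k_\mu=k\Big(1+\frac{(1+y)N}{\mu}-\kappa\Big).$$
Then $k_{\mu_*}=k$, and $k_\mu>k$ for $\mu<\mu_*$. Let $\mathcal P$ be the class of fields satisfying (A1)–(A5). An estimator $\tilde\beta$ *attains the rate* $e_n$ if
$$\lim_{J\to\infty}\limsup_n\sup_{\mathcal P}\mathbb P(|\tilde\beta-\beta(0)|>Je_n)=0 .$$

**Theorem 2.**

(a) Let $\varphi(r)=O(r^{-\mu})$ with $0<\mu\le\mu_*$. If $T>1$, assume $\mu\theta\ne N$. Then $\hat\beta$ with $h=n^{-1/(2s+k_\mu)}$ attains the rate $n^{-s/(2s+k_\mu)}$ on arbitrary regions.

In (b) and (c), let $d=1$, let $G_n$ be cubes and let $C_0$ be large enough. Let $\rho$ be the squared loss or, if $q=\infty$, any check loss.

(b) If $0<\mu\le\mu_*$ and $\liminf_{r\to\infty} r^\mu\varphi(r)>0$, then for some $c>0$ and all large $n$,
$$\inf_{\tilde\beta}\sup_{\mathcal P}\mathbb P\big(|\tilde\beta-\beta(0)|\ge c\,n^{-s/(2s+k_\mu)}\big)\ge\tfrac14 .$$

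(c) If $\varphi(r)$ is not $O(r^{-\mu_*})$, no estimator attains the rate $n^{-s/(2s+k)}$.

For example, in quantile regression with bounded regressors and $N<\mu\le\mu_*$, the effective dimension is $k_\mu=(k+\min(k,s))N/\mu$.

Sharpness refers to the classes (A1) and (1). We make no claim of sharpness for the smaller class in which the factor $\min(\#S,\#S')$ is dropped.

## 2. Sums of local arrays

Write $p=h^k$, $m=np$ and $I_i=1\{|U_i|\le h\}$. The constants $c,C>0$ do not depend on $n$. We often use
$$h^s=p^{T(1-1/q)},\qquad h^{2s}=p^{T(1+\theta)}.$$
We treat two regimes together, each with an accuracy $\delta=\delta_n\to0$.

* **Regime I.** The hypotheses of Theorem 1(a) hold and $\delta=m^{-1/2}$.
* **Regime II.** The hypotheses of Theorem 2(a) hold, the field in $\mathcal P$ may depend on $n$, and $\delta=Jh^s$ with $J=J_n\to\infty$.

In both regimes $h^s=O(\delta)$. In Regime I, $m\delta^2=1$. In Regime II, $m\delta^2\ge J^2\to\infty$.

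A *local array* is a family of real variables $\xi_i=g_n(Z_i)$ with
$$|\xi_i|\le CI_i\big(1+|X_i|(1+|\psi(\varepsilon_i)|)\big).$$
It satisfies $\|\xi_i\|_q\le Cp^{1/q}$ and $\mathbb E|\xi_i|+\mathbb E\xi_i^2\le Cp$. For $A\ge1$ put
$$\xi_i'=\xi_i1\{|\xi_i|\le A\},\qquad \eta_i=\frac{\xi'_i-\mathbb E\xi'_i}{m\delta},\qquad W=\sum_{i\in G_n}\eta_i,$$
$$D=\sup_F\sum_{i\in G_n}|\mathbb E\,\eta_iF(W-\eta_i)|.$$
The supremum is over $1$-Lipschitz functions $F:\mathbb R\to[-1,1]$.

**Lemma 3.** For $r\in[1,\infty]$, with the last term omitted if $r=\infty$,
$$D\le\frac{C}{m\delta^2}\sum_{0<|j|<r}\min\Big\{A^2p,\ p^\theta,\ \Big(\frac{\varphi(|j|)}p\Big)^\theta\Big\}+\frac{CA\varphi(r)}{p\delta}.\tag{3}$$

*Proof.* We use the Davydov–Ibragimov inequality [9, Appendix III]: for $2<q\le\infty$,
$$|\operatorname{Cov}(\xi,\xi^\circ)|\le8\,\alpha(\sigma(\xi),\sigma(\xi^\circ))^{1-2/q}\|\xi\|_q\|\xi^\circ\|_q .$$

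Fix $i$. Remove from $W-\eta_i$ the terms $\eta_j$ with $0<|j-i|<r$, one at a time, nearest first. Removing $\eta_j$ changes the value of $F$ by at most $|\eta_j|$. This change depends only on sites at distance at least $|j-i|$ from $i$. Its covariance with $\eta_i$ is therefore bounded in absolute value by both $\mathbb E|\eta_i\eta_j|$ and $C\varphi(|j-i|)^\theta p^{1-\theta}/(m\delta)^2$.

By (A2) and Hölder's inequality,
$$\mathbb E|\xi_i'\xi_j'|\le\min\big\{A^2\,\mathbb E I_iI_j,\ \|\xi_i\|_q^2(\mathbb EI_iI_j)^\theta\big\}\le C\min\{A^2p^2,p^{1+\theta}\}.$$
Centring adds at most $Cp^2$, which is absorbed.

After the removals, $F$ depends only on sites at distance at least $r$ from $i$. Since $|F|\le1$, its covariance with $\eta_i$ is at most $CA\varphi(r)/(m\delta)$ in absolute value. Sum over $i$. ∎

Telescoping in order of distance comes from Dedecker [10] and is used in [4]. Here we stop at radius $r$ and treat all remoter sites with one covariance. Combined with the truncation level below, this is what allows exponents under $2N$.

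**Lemma 4.** In either regime, $A$ can be chosen so that
$$D\to0,\qquad \mathbb E|\xi_i-\xi_i'|=o(p\delta),\qquad \mathbb E(\xi_i-\xi_i')^2=o(p).$$

*Proof.* Take $A=Bp^{-T/q}$, with $B\to\infty$ to be chosen. If $q=\infty$, then eventually $\xi_i'=\xi_i$. Otherwise
$$\mathbb E|\xi_i-\xi_i'|\le CpA^{1-q}=CB^{1-q}ph^s,\qquad \mathbb E(\xi_i-\xi'_i)^2\le CpA^{2-q}.$$
It remains to bound $D$.

*Regime I.* Let $r_1=x_np^{-(1+t)/\mu_*}$. Choose $x_n\to0$ so slowly that $r_1\to\infty$ and
$$\omega_n:=x_n^{-\mu_*}\sup_{r\ge r_1}r^{\mu_*}\varphi(r)\to0 .$$
Then $r_1^N=x_n^Np^{-1+2t/q}$, and $\varphi(r)\le\omega_np^{1+t}(r_1/r)^{\mu_*}$ for $r\ge r_1$.

* If $T\le1$, use (3) with $r=r_1$ and the first entry of the minimum. This gives $D\le C(B^2x_n^N+B\omega_nh^s/\delta)$, which tends to $0$ if $B$ grows slowly enough.
* If $T>1$, then $t=1$ and $\mu_*\theta=2N$. Take $r=\infty$. Use the second entry for $|j|<r_1$ and the third for $|j|\ge r_1$. This gives $D\le Cr_1^Np^\theta(1+\omega_n^\theta)=O(x_n^N)$.

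*Regime II.* Let $r_1=p^{-(1+y)/\mu}$ and $B=J^{1/2}$. The choice of $h$ gives
$$nh^{2s+k}=r_1^Np^\kappa,\qquad m\delta^2=J^2r_1^Np^\kappa.\tag{4}$$

* If $T\le1$, take $r=r_1$. The sum in (3) is at most $Cr_1^NA^2p=CB^2r_1^Np^\kappa$.
* If $T>1$ and $\mu\theta<N$, take $r=r_1$. The sum is at most $Cp^{-\theta}r_1^{N-\mu\theta}=Cr_1^Np^\kappa$.
* If $T>1$ and $\mu\theta>N$, take $r=\infty$ and split the sum at $r_1$. It is at most $Cr_1^Np^\theta+Cp^{-\theta}r_1^{N-\mu\theta}\le Cr_1^Np^\kappa$.

In the first two cases $y=T$, so the last term of (3) is at most $CBh^s/\delta=CB/J$. Hence $D\to0$ in all cases. ∎

**Lemma 5.** For a local array, let $W_n=(m\delta)^{-1}\sum_{i\in G_n}(\xi_i-\mathbb E\xi_i)$.

(i) In either regime $W_n=O_p(1)$. If $\mathbb E\xi_i^2=o(pm\delta^2)$, then $W_n=o_p(1)$.

(ii) In Regime I, if $\mathbb E\xi_i^2/p\to\sigma^2$, then $W_n\Rightarrow\mathcal N(0,\sigma^2)$.

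*Proof.* By Lemma 4, $\mathbb E|W_n-W|\to0$, so it suffices to study $W$.

(i) Take $F(x)=\max(-1,\min(x,1))$. Then
$$\mathbb E\min(W^2,|W|)=\sum_i\mathbb E\,\eta_iF(W)\le\sum_i\mathbb E\eta_i^2+D\le\frac{\mathbb E\xi_0^2}{pm\delta^2}+o(1).$$
Both claims follow.

(ii) Put $q'=\min(q,3)$ and $Q=\sum_i\eta_i^2$. We first show that $Q\to\sigma^2$ in $L^1$. By Lemma 4 and $\mathbb E|\xi_i|\le Cp$, we have $Q-m^{-1}\sum_i\xi_i^2\to0$ in $L^1$. For fixed $b$, the variables $\xi_i^2\wedge b$ form a local array, so (i) gives
$$m^{-1}\sum_i\big(\xi_i^2\wedge b-\mathbb E(\xi_i^2\wedge b)\big)=O_p(m^{-1/2}).$$
Also $\mathbb E(\xi_i^2-b)_+\le Cpb^{1-q'/2}$. Letting $b\to\infty$ shows that $Q\to\sigma^2$ in probability. Since $Q\ge0$ and $\mathbb EQ\to\sigma^2$, the convergence holds in $L^1$.

We now use the differential equation method of Stein and Tikhomirov (compare Bolthausen [11]). Let $\chi_n(z)=\mathbb Ee^{\mathrm izW}$. Uniformly for bounded $z$,
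$$e^{\mathrm izW}=e^{\mathrm iz(W-\eta_i)}+\mathrm iz\eta_ie^{\mathrm izW}+O(|\eta_i|^{q'-1}).$$
Multiply by $\mathrm i\eta_i$, sum over $i$ and take expectations. Since $\sum_i\mathbb E|\eta_i|^{q'}\le Cm^{1-q'/2}\to0$,
$$\chi_n'(z)=-z\,\mathbb E[Qe^{\mathrm izW}]+O(D)+o(1)=-\sigma^2z\chi_n(z)+o(1)$$
locally uniformly in $z$. Integrating the derivative of $e^{\sigma^2z^2/2}\chi_n(z)$ gives $\chi_n(z)\to e^{-\sigma^2z^2/2}$. ∎

## 3. Proofs of Theorems 1(a) and 2(a)

We use the following result of Hjort and Pollard [12, Basic Corollary].

**Convexity lemma.** Let $\mathcal L_n$ be random convex functions with $\mathcal L_n(z)=\frac12z^\top Hz-z^\top S_n+o_p(1)$ for each $z$, where $H$ is positive definite and $S_n=O_p(1)$. Then minimisers exist with probability tending to one, and they equal $H^{-1}S_n+o_p(1)$.

By (A3), $\mathbb E[\psi(\varepsilon)\mid X,U]=0$ and $a$ is bounded. Moreover,
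$$\mathbb E\big[|\psi(\varepsilon+z)-\psi(\varepsilon)|\ \big|\ X,U\big]\le C|z|\qquad\text{for all }z.\tag{5}$$
For small $z$ this follows from the monotonicity of $\psi$ and the expansion in (A3). For other $z$ it follows from the increment bound.

Let $\bar\beta$ be the Taylor polynomial of $\beta$ at $0$ of degree $\lceil s\rceil-1$. Let $\gamma_0$ be its rescaled coefficient vector, so that $\gamma_0^\top V_i=X_i^\top\bar\beta(U_i)$. Put $b_i=X_i^\top(\beta-\bar\beta)(U_i)$. Then $(\hat\gamma-\gamma_0)/\delta$ minimises
$$\mathcal L_n(z)=\frac1{m\delta^2}\sum_iK_i\big[\rho(\varepsilon_i+b_i-\delta z^\top V_i)-\rho(\varepsilon_i+b_i)\big]=-z^\top S_n-\frac1{m\delta}\sum_i\Lambda_i,$$
where
$$S_n=\frac1{m\delta}\sum_iK_iV_i\psi(\varepsilon_i),\qquad \Lambda_i=K_iz^\top V_i\int_0^1\big[\psi(\varepsilon_i+b_i-x\delta z^\top V_i)-\psi(\varepsilon_i)\big]dx .$$

Fix $z$. On $\{I_i=1\}$, the shift $b_i-x\delta z^\top V_i$ is at most $C\delta|X_i|$ in absolute value. Let $\Lambda_i'=\Lambda_i1\{|X_i|\le\delta^{-1/2}\}$. By (5) and (A4),
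$$\mathbb E|\Lambda_i-\Lambda_i'|\le C\delta\,\mathbb E\big[I_i|X_i|^21\{|X_i|>\delta^{-1/2}\}\big]=o(p\delta).\tag{6}$$

In $\Lambda_i'$ the shifts are $O(\delta^{1/2})$. So for large $n$, (A3) gives $|\Lambda_i'|\le CI_i|X_i|$, and $\Lambda'_i$ is a local array. By (A3) and (5), $\mathbb E(\Lambda_i')^2\le Cp\delta^{1/2}$. Lemma 5(i) now yields $\sum_i(\Lambda_i'-\mathbb E\Lambda_i')=o_p(m\delta)$.

By (A3),
$$\mathbb E\Lambda_i'=\mathbb E\big[K_i\,a(X_i,U_i)\,z^\top V_i\,(b_i-\tfrac12\delta z^\top V_i)\big]+o(p\delta).$$
Indeed, the quadratic error is at most $C\delta^2\mathbb E[I_i|X_i|^31\{|X_i|\le\delta^{-1/2}\}]\le Cp\delta^{3/2}$, and the indicator is removed as in (6). Therefore
$$\mathcal L_n(z)=\tfrac12z^\top H_nz-z^\top(S_n+c_n)+o_p(1),\tag{7}$$
where
$$H_n=\int K(v)f(hv)\,P(v)P(v)^\top\otimes\Phi(hv)\,dv,$$
$$c_n=\delta^{-1}\int K(v)f(hv)\,P(v)\otimes\big[\Phi(hv)(\beta-\bar\beta)(hv)\big]dv=O(h^s/\delta).$$

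**Theorem 1(a).** In Regime I, $H_n\to H=f(0)\Gamma\otimes\Phi(0)$. Lemma 5(ii) and the Cramér–Wold device give
$$S_n\Rightarrow\mathcal N\Big(0,\ f(0)\Big(\int K^2PP^\top\Big)\otimes\Sigma(0)\Big).$$
By the convexity lemma, $\sqrt m(\hat\gamma-\gamma_0)=H^{-1}(S_n+c_n)+o_p(1)$. The first block of $H^{-1}S_n$ has the limit law in (2).

Since $\int K^*P^\top=(1,0,\dots,0)$, we have $\int K^*(v)\bar\beta(hv)\,dv=\beta(0)$. By (A6), the first block of $H^{-1}c_n$ is therefore $\sqrt m(\beta_h-\beta(0))+o(1)$. This proves (2). ∎

**Theorem 2(a).** Suppose the claim fails. Then, along a subsequence, there are fields in $\mathcal P$ and numbers $J_n\to\infty$ with $J_nh^s\to0$ such that $\mathbb P(|\hat\beta-\beta(0)|>J_nh^s)$ stays bounded away from $0$.

This is Regime II. Here $c_n\to0$, and $S_n=o_p(1)$ by Lemma 5(i). By (A2) and (A4), $H_n$ has a positive definite limit along a further subsequence. Then (7) and the convexity lemma give $\hat\gamma-\gamma_0=o_p(J_nh^s)$, a contradiction. ∎

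## 4. Cluster fields

All our negative results use one construction. Superposing rare dependent blocks at widely separated scales is a familiar device in counterexamples for mixing sequences, as in work of Herrndorf and of Bradley. Our blocks are thinned, and they concentrate in the kernel window.

Let $d=1$ and let $\rho$ be a check loss or the squared loss. In the latter case set $\tau=\frac12$. Let $\nu$ be the uniform law on $[-\tau,1-\tau]$. For $\zeta\sim\nu$ and small $|z|$, we have $\mathbb E\psi(\zeta+z)=z$.

Fix a bounded probability density $g$ on $[-1,1]^k$. Consider finitely or countably many *types* $j$. Each has an integer side $R_j$, a scale $h_j\le\frac12$, a probability $\pi_j\in(0,1]$ and a weight $w_j$, where $w:=\sum_jw_j\le\frac12$. Put
$$p_j=h_j^k,\qquad g_j=p_j^{-1}g(\cdot/h_j),\qquad L_j=\pi_jR_j^N .$$
All of the following random choices are independent.

1. On each translate of $\{1,\dots,R_j\}^N$, place a Poisson$(w_j/L_j)$ number of cubes of type $j$.
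2. Each cube *hits* each of its sites with probability $\pi_j$. It also carries one random mark $(Y,X)$, whose law depends only on its type.
3. A site hit exactly once is *captured*. It takes $(Y_i,X_i)$ from the mark of the cube that hit it, and draws a fresh $U_i$ from that cube's density $g_j$.
4. Every other site is *free*. It has $X_i=1$, $Y_i\sim\nu$, and $U_i$ uniform on $\mathcal U$.

The field is strictly stationary. The number $\mathcal H_{ij}$ of hits of type $j$ at site $i$ is Poisson$(w_j)$. Hence, on $\mathcal U$,
$$f=f_0+e^{-w}\sum_jw_jg_j,\qquad f_0=1-we^{-w}\ge\tfrac12 .$$

**Lemma 6.** If $\operatorname{dist}(S,S')\ge r\ge1$, then
$$\alpha(\sigma(Z_S),\sigma(Z_{S'}))\le\min(\#S,\#S')\sum_{j:R_j>r}w_j.\tag{8}$$
For $i\ne i'$, the density of $(U_i,U_{i'})$ at $(u,u')$ is at most
$$\Big(1+\sum_jw_j\|g_j\|_\infty\Big)^2+\sum_{j:R_j>1}w_j\pi_jg_j(u)g_j(u').\tag{9}$$

*Proof.* Let $Z'_S$ be the field on $S$ after all cubes with side greater than $r$ are deleted. No remaining cube meets both $S$ and $S'$, so $Z_S'$ is independent of $Z_{S'}$. Also $\mathbb P(Z_S\ne Z_S')\le\#S\sum_{R_j>r}w_j$. Replacing $Z_S$ by $Z_S'$ changes a covariance of indicators by at most this probability. By symmetry, (8) follows.

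Given the hits, $U_i$ and $U_{i'}$ are independent, and $U_i$ has density at most $1+\sum_j\mathcal H_{ij}g_j$. Different types are independent. Moreover $\operatorname{Cov}(\mathcal H_{ij},\mathcal H_{i'j})\le w_j\pi_j$, and this covariance is $0$ if $R_j=1$. Taking expectations gives (9). ∎

## 5. Proof of Theorem 1(b)

Since $\int K^*=1$, we can choose $g$ vanishing outside $\{v:K^*(v)\ge c,\ |v|\ge c\}$ for some $c>0$. If $K$ is continuous, we take $g$ continuous.

Let the distinct scales decrease at least geometrically, fast enough that the corresponding $g_j$ have disjoint supports. Each scale is used by at most two types.

Give a cube of type $j$ the mark $(Y,X)=(A_j\zeta,M_j)$. Here $\zeta\sim\nu$ and $A_j,M_j\ge1$, with $A_j=1$ for a check loss. Then (A3) holds with $\beta\equiv0$ and $a\equiv1$. The score $X\psi(\varepsilon)$ at a captured site is $B_j\psi(\zeta)$, where $B_j=A_jM_j$.

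**Proposition 7.** Suppose that
$$w_jB_j^2=o(p_j),\qquad w_jB_j^2L_j=O(p_j).\tag{10}$$
Suppose also that for infinitely many types we have $h_j=n_j^{-1/(k+2s)}$, with $n_j$ an $N$-th power, and
$$R_j^N\le Cn_j,\qquad 1\le L_j\le Cn_jw_j,\qquad w_jB_j^2L_j\ge cp_j.\tag{11}$$
Then (A6) holds, and (2) fails along the cubes of size $n_j$ with $h=h_j$.

*Proof.* The first part of (10) gives (A6), with $f(0)=f_0$, $\Phi(0)=1$ and $\Sigma(0)=\mathbb E\psi(\zeta)^2$.

Take $n=n_j$, $h=h_j$ and $\delta=m^{-1/2}$. Only types $l$ with $h_l\le h/c$ can give $|U_i|\le h$. Summing (10) over these types gives
$$\sum_lw_lB_l^2=o(p),\qquad\sum_lw_lB_l^2L_l=O(p).\tag{12}$$
For a cube $Q$, let $\mathcal H_Q$ be the number of its hits in $G_n$. The binomial second moment gives
$$\mathbb E\sum_{Q\text{ of type }l}\mathcal H_Q^2\le nw_l(1+L_l).\tag{13}$$

*Step 1: linearisation.* Let $\mathcal C$ be generated by everything except the values at the free sites. By (8) and Chebyshev's inequality, the number $n'$ of free sites in $G_n$ satisfies $n'/n\to f_0$ in probability.

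Given $\mathcal C$, the free observations are i.i.d. Their contribution to $S_n$ is thus conditionally asymptotically normal, by Lindeberg's theorem. Their contribution to $(m\delta)^{-1}\sum_i\Lambda_i$ has conditional mean $-\frac{n'}{2n}z^\top\Gamma z$ and conditional variance $o(1)$.

The marks are independent and have centred scores. So, by (12) and (13), the captured sites contribute $O(1)$ in $L^2$ to $S_n$. Since $\mathbb E|\psi(A_l\zeta+x)-\psi(A_l\zeta)|\le|x|$, they contribute at most $Cp^{-1}\sum_lw_lM_l^2=o(1)$ in $L^1$ to $(m\delta)^{-1}\sum_i\Lambda_i$.

Thus (7) holds with $H_n$ replaced by $f_0\Gamma$, with $c_n=0$ and $S_n=O_p(1)$. The convexity lemma gives
$$\sqrt m\,\hat\beta=\mathcal Z_n+\mathcal W_n+o_p(1).$$
Here the conditional law of $\mathcal Z_n$ given $\mathcal C$ converges in probability to the normal law in (2), and
$$\mathcal W_n=\frac1{f_0\sqrt m}\sum_QB_{\mathrm{type}(Q)}\,\psi(\zeta_Q)\sum_{i\in G_n\text{ captured by }Q}K^*(U_i/h)$$
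is $\mathcal C$-measurable. Comparing characteristic functions shows that (2) would force $\mathcal W_n\to0$ in probability.

*Step 2: $\mathcal W_n$ does not vanish.* Let $\mathcal M_Q$ be the number of sites of $G_n$ captured by $Q$. Let $\mathcal M=\sum\mathcal M_Q$, summed over cubes of type $j$. Then $\mathbb E\mathcal M=e^{-w}nw_j$. Since $\mathcal M_Q\le\mathcal H_Q$, the variance formula for Poisson sums, (13) and (11) give
$$\mathbb E\mathcal M^2\le(nw_j)^2+nw_j(1+L_j)\le C(nw_j)^2 .$$
By the Paley–Zygmund inequality, $\mathcal M\ge cnw_j$ with probability bounded below.

The number of cubes of type $j$ meeting $G_n$ has mean at most $Cnw_j/L_j$. By the Markov and Cauchy–Schwarz inequalities,
$$\sum_{Q\text{ of type }j}\mathcal M_Q^2\ge cnw_jL_j$$
with probability bounded below.

Now condition on the cubes, the hits and the $U_i$. On the above event, the conditional variance of $\mathcal W_n$ is at least $cB_j^2w_jL_j/p\ge c'>0$. Conditionally, $\mathcal W_n$ is a weighted sum of i.i.d. bounded centred variables. Its fourth moment is therefore at most a constant times its squared variance. A second use of the Paley–Zygmund inequality shows that $\mathcal W_n\not\to0$ in probability. ∎

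Now suppose $\varphi(r)$ is not $o(r^{-\mu_*})$. There are integers $R_j\uparrow\infty$ with $\varphi(R_j)\ge cR_j^{-\mu_*}$. Choose $N$-th powers $n_j$ such that $h_j=n_j^{-1/(k+2s)}$ satisfies
$$p_j^{1+t}\asymp R_j^{-\mu_*},\qquad p_j^{1+t}\le\varphi(R_j)/2 .$$
Set
$$w_j=p_j^{1+t},\qquad\pi_j=p_j^{1-t},\qquad B_j=p_j^{-t/q}.$$
Take $(A_j,M_j)=(B_j,1)$ for the squared loss and $(1,B_j)$ for a check loss. Pass to a subsequence sparse enough that the supports are disjoint, $w\le\frac12$ and $w_{j+1}\le w_j/2$.

Then (8) gives (1). Since $w_j\pi_j=p_j^2$, (9) gives bounded pair densities, and (A2) holds. Condition (A4) holds because $w_jB_j^q=p_j$ when $q<\infty$, and $B_j=1$ when $q=\infty$. Finally,
$$R_j^N\asymp p_j^{-1+2t/q}\le n_j,\qquad L_j\asymp p_j^{-t\theta},\qquad w_jB_j^2=p_j^{1+t\theta},$$
$$n_jw_j=p_j^{\,t-T(1+\theta)}\ge p_j^{-t\theta}.$$
So (10) and (11) hold, and Proposition 7 applies. ∎

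## 6. Proof of Theorem 2(b) and (c)

**Proposition 8.** Fix $y\in(0,T]$ and put $\kappa=\theta y+(1-y)_+$. Consider a sequence of triples $(h,R,n)$, with $h\to0$, $R$ an integer and $n$ an $N$-th power, such that
$$p^{1+y}\le\varphi(R),\qquad nh^{2s+k}\asymp R^Np^\kappa .$$
Then, in the setting of Theorem 2(b, c), eventually
$$\inf_{\tilde\beta}\sup_{\mathcal P}\mathbb P(|\tilde\beta-\beta(0)|\ge ch^s)\ge\tfrac14 .$$

*Proof.* Use a single type, with side $R$, scale $h$, weight $w=p^{1+y}$ and $\pi=p^{(1-y)_+}$. Take $g\in C_c^\infty((-1,1)^k)$ with $g(0)>0$, and put $A=p^{-y/q}$. The mark has $X=1$. It has $Y=A$ with probability $1-\tau+b$, and $Y=-A$ otherwise. We compare
$$b=0\qquad\text{and}\qquad b=c_1p^{(T-y)(1-1/q)}\le c_1,$$
where $c_1>0$ is small.

*Both fields belong to $\mathcal P$.* Lemma 6 gives (A1) and (A2), because $w\le\varphi(R)$ and $w\pi\le p^2$. Put $\tilde g(u)=e^{-w}p^yg(u/h)$, so that $f=f_0+\tilde g$. Direct calculation gives (A3) with
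$$\beta_b=\frac{2bA\tilde g}{f_0+\tilde g},\quad a=1\qquad\text{(squared loss)},$$
$$\beta_b=\frac{b\tilde g}{f_0},\quad a=\frac{f_0}{f}\qquad\text{(check loss, where }A=1).$$
Condition (A4) holds since $\tilde gA^q\le C$ when $q<\infty$, and $A=1$ when $q=\infty$.

For the nonzero value of $b$ we have $bAp^y=c_1h^s$. So $\beta_b(u)=h^s\Psi_h(u/h)$, where $\Psi_h(0)\ge c>0$ and each derivative of $\Psi_h$ is bounded uniformly in $h$. This gives (A5), and also $\beta_b(0)-\beta_0(0)\ge ch^s$.

*The two laws are close.* Since $\kappa\le1+\theta T$, we have $R^N\asymp nh^{2s}p^{1-\kappa}\le n$. The expected number of cubes meeting $G_n$ is therefore at most $Cnw/(\pi R^N)$.

The observations depend on $b$ only through the marks of these cubes. Each mark contributes at most $Cb^2$ to the Kullback–Leibler divergence. By the data processing inequality, the divergence between the two laws of the sample is at most
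$$\frac{Cb^2nw}{\pi R^N}=Cc_1^2\,\frac{nh^{2s+k}}{R^Np^\kappa}\le\frac12$$
for small $c_1$. By Pinsker's inequality, their total variation distance is at most $\frac12$. So, by Le Cam's two-point argument, under one of the two laws any estimator errs by at least $\beta_b(0)/2$ with probability at least $\frac14$. ∎

For Theorem 2(b), take $y$ as in the definition of $k_\mu$, $h=n^{-1/(2s+k_\mu)}$, and $R=\lfloor cp^{-(1+y)/\mu}\rfloor$ with $c$ small. The first identity in (4) shows that Proposition 8 applies.

For Theorem 2(c), choose integers $R\to\infty$ with $R^{\mu_*}\varphi(R)\to\infty$. Take $y=t$ and define $h$ by $p^{1+t}=\varphi(R)$. Then
$$R^Np^\kappa=(R^{\mu_*}\varphi(R))^{N/\mu_*}\to\infty .$$
Choose an $N$-th power $n$ with $nh^{2s+k}\asymp R^Np^\kappa$. Then $h^s/n^{-s/(2s+k)}\to\infty$, and Proposition 8 gives the claim. ∎

## 7. Why the moment condition is conditional

We show that [1, Theorem 2.1] fails if its moment assumption on $X$ is read literally, as an unconditional one. Take $N=k=d=1$, the squared loss, a continuous symmetric kernel and $h=n^{-1/5}$. Take the moment exponent called $2+\delta$ in [1] to be $3$.

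In the construction of Section 5, let $R$ run through a sufficiently sparse sequence of large integers. At the scale $R^{-5}$, use two types, both with $\pi=1$:

| type | side | $w$ | $M$ | $A$ |
|---|---|---|---|---|
| first | $R$ | $R^{-10}$ | $R^{5/4}$ | $R^{3/4}$ |
| second | $1$ | $R^{-31/4}$ | $R^{5/4}$ | $1$ |

Both types satisfy (10). The first satisfies (11) with $n=R^{25}$. So (2) fails, by Proposition 7. Yet all the assumptions of [1] hold:

* The pair densities are bounded, by (9). The functions $f$, $\Phi$ and $\Sigma$ are continuous and positive on $\mathcal U$.
* The two types at a given scale have the same law of $(X,U)$ and the same value of $wA^3$. Hence $\mathbb E[|\varepsilon|^3\mid X,U]\le2$.
* We have $\mathbb EX^6\le1+2\sum R^{-1/4}<\infty$. Hence $\max_{i\le n}|X_i|=O_p(n^{1/6})=o_p(n^{2/5})$, which gives their Assumption 6.
* By (8), condition (1) holds with $\varphi(r)=Cr^{-10}$. This gives their Assumption 8 with $a=2$, and their Assumption 9 with block lengths of order $n^{3/10}$ and $n^{1/5}$.
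* The remaining conditions on $\beta$, $\rho$, $K$ and $h$ are immediate.
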